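\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\md}{\mathrm{d}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title{Algebroid Solutions of the Degenerate Third Painlev\'e Equation:\\ An Elementary Proof of the Classification Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Kitaev and Vartanian classified the algebroid solutions of the degenerate third Painlev\'e equation with zero formal monodromy,
\begin{equation*}
\left(\frac{ty'(t)}{y(t)}\right)'=y(t)-\frac{t}{(y(t))^2}.
\end{equation*}
A short, self-contained proof of their theorem is given. Every algebroid solution is written, up to a power of $t$, as the quotient of two explicit series over partitions, and these series are entire because they are majorized by the exponential series. Neither the Painlev\'e property nor any recurrence for the Taylor coefficients is used.
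\end{abstract}

\section{Introduction}\label{sec:intro}

The subject of this note is the case $a=0$ of the degenerate third Painlev\'e equation
\begin{equation*}
u''(\tau)=\frac{(u'(\tau))^2}{u(\tau)}-\frac{u'(\tau)}{\tau}
+\frac{1}{\tau}\left(-8\varepsilon(u(\tau))^2+2ab\right)+\frac{b^2}{u(\tau)},
\qquad \varepsilon=\pm1,\quad b\neq0.
\end{equation*}
A rescaling of $\tau$ and $u$ brings this case to the form
\begin{equation}\label{eq:y}
\left(\frac{ty'(t)}{y(t)}\right)'=y(t)-\frac{t}{(y(t))^2}.
\end{equation}
A solution is called \emph{algebroid} if it satisfies a nontrivial polynomial equation whose coefficients are meromorphic functions of $t\in\mathbb{C}$.

All such solutions were described by Kitaev and Vartanian in Theorem~3.1 of \cite{KV}, which is Theorem~\ref{th:main} below. The real solutions of the simplest family had been obtained earlier by Bobenko and Eitner \cite{BE} from a Goursat problem. The proof in \cite{KV} has three components. The possible behaviours at $t=0$ are found by a case analysis of Laurent expansions. The resulting series are shown to converge near the origin by an inductive estimate of their coefficients, which is written out for the simplest family. Finally, the passage from a local series to an algebroid function rests on the Painlev\'e property of equation~\eqref{eq:y}, a substantial theorem in its own right (see \cite{GLS}). We know of no other proof in the literature.

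Here, the first component is replaced by a few lines on orders of vanishing, and the other two by a single explicit formula, \eqref{eq:w-formula}. The only results quoted in the proof are Puiseux's theorem and three classical determinant identities: those of Vandermonde, Cauchy--Binet, and Desnanot--Jacobi.

The ideas behind the formula have the following sources. Equation~\eqref{eq:y} is the radial Tzitz\'eica equation, and hence a symmetric reduction of the Toda chain of period three \cite{Mikhailov}. The solution of the semi-infinite Toda chain by Hankel determinants goes back to Darboux; see \cite{KMO}, where sums of exponentials are also discussed as seed functions. Series over partitions for tau-functions are familiar from the work of Nekrasov and Okounkov \cite{NO} and of Gamayun, Iorgov, and Lisovyy \cite{GIL}. Bonelli, Globlek, and Tanzini \cite{BGT} studied such series for non-autonomous Toda chains, including the Tzitz\'eica reduction. Our series belong to this circle, and we claim no novelty for the existence of expansions of this kind. When all the exponents $\gamma_j$ below equal $1$, they are specializations of the hypergeometric tau-functions of Orlov and Scherbin \cite{OS}, for which Proposition~\ref{prop:toda} is known. Weighted hook lengths appear in the coloured hook formula \cite{Nakada}. The proof of convergence by comparison with the exponential series follows Its, Lisovyy, and Tykhyy \cite[Proposition~1]{ILT}. The contribution of this note is the direct derivation of the series in a form where this comparison is immediate, together with the resulting proof of the classification. None of the results of the works just mentioned is assumed.

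Section~\ref{sec:Z} has two subsections. In Subsection~\ref{subsec:bilinear} the series are defined and shown to satisfy the Toda equations, and in Subsection~\ref{subsec:convergence} they are shown to be entire. Section~\ref{sec:algebroid} contains the theorem and its proof. Throughout, $\mathbb{N}=\{1,2,\ldots\}$ and
\[
\delta:=x\frac{\md}{\md x}.
\]

\section{The Entire Functions $Z_j(x)$}\label{sec:Z}

\subsection{Bilinear Equations}\label{subsec:bilinear}

Fix a periodic sequence of monomials
\[
q_j=c_jx^{\gamma_j},\qquad c_j\in\mathbb{C}\setminus\{0\},\quad \gamma_j\in\mathbb{N},\quad j\in\mathbb{Z}.
\]
A partition $\lambda$ is identified with its diagram, the set of cells $(i,r)$ with $1\leqslant r\leqslant\lambda_i$, where the rows $i=1,2,\ldots$ are counted downwards. The number of cells is $|\lambda|$, and the length of column $r$ is $\lambda'_r$. The \emph{hook} of a cell consists of the cell itself, the cells to its right in the same row, and the cells below it in the same column.

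Given $j\in\mathbb{Z}$, assign to the cell $(i,r)$ the \emph{label} $j+r-i$. Let $h_j(i,r)$ be the sum of the numbers $\gamma_\ell$, where $\ell$ runs over the labels of the cells in the hook of $(i,r)$. Define
\begin{equation}\label{eq:Z}
Z_j(x):=\sum_{\lambda}\ \prod_{(i,r)\in\lambda}\frac{q_{j+r-i}}{(h_j(i,r))^2}
=1+\frac{q_j}{\gamma_j^2}+\dotsb,
\end{equation}
the sum being taken over all partitions. The term indexed by $\lambda$ is a monomial of degree at least $|\lambda|$, so $Z_j$ is a well-defined formal power series. It is periodic in $j$, with the same period as $q_j$.

\begin{proposition}\label{prop:toda}
For all $j\in\mathbb{Z}$,
\begin{equation}\label{eq:toda}
Z_j\,\delta^2Z_j-(\delta Z_j)^2=q_jZ_{j-1}Z_{j+1}.
\end{equation}
\end{proposition}

\begin{proof}
For $l\geqslant0$, put $p_l=q_1\dotsm q_l$ and $s_l=\gamma_1+\dotsb+\gamma_l$, so that $p_0=1$, $s_0=0$, and $\delta p_l=s_lp_l$. Consider the formal series $f$ and its Hankel determinants $D_N$:
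\[
f=\sum_{l=0}^{\infty}f_l,\qquad
f_l=p_l\prod_{k=0}^{l-1}\frac{1}{(s_l-s_k)^2},\qquad
D_N=\det\big(\delta^{\mu+\nu}f\big)_{\mu,\nu=0}^{N-1}.
\]

\textbf{(1)} For $N\geqslant2$, one has Darboux's identity
\begin{equation}\label{eq:darboux}
D_N\,\delta^2D_N-(\delta D_N)^2=D_{N-1}D_{N+1}.
\end{equation}
Indeed, let $M^\mu_\nu$ be the minor of the matrix of $D_{N+1}$ obtained by deleting row $\mu$ and column $\nu$. The Desnanot--Jacobi identity for the last two rows and columns reads
\[
M^N_NM^{N-1}_{N-1}-M^{N-1}_NM^N_{N-1}=D_{N-1}D_{N+1}.
\]
Here $M^N_N=D_N$. When $D_N$ is differentiated row by row, only the last row contributes, so $\delta D_N=M^{N-1}_N=M^N_{N-1}$. Differentiating $M^{N-1}_N$ column by column gives, in the same way, $\delta^2D_N=M^{N-1}_{N-1}$.

\textbf{(2)} Since $\delta^{\mu+\nu}f=\sum_ls_l^\mu f_ls_l^\nu$, the Cauchy--Binet and Vandermonde formulae give
\begin{equation}\label{eq:CB}
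D_N=\sum_L\ \prod_{l\in L}f_l\prod_{\substack{k<l\\ k,l\in L}}(s_l-s_k)^2
=\sum_L\ \prod_{l\in L}p_l\prod_{\substack{0\leqslant k<l\\ k\notin L,\ l\in L}}\frac{1}{(s_l-s_k)^2},
\end{equation}
where $L$ runs over the $N$-element subsets of $\mathbb{Z}_{\geqslant0}$. (Modulo any power of $x$, these sums are finite.)

Write $L=\{l_1>\dotsb>l_N\}$ and $l_i=\lambda_i+N-i$. This is a bijection between the sets $L$ and the partitions $\lambda$ with at most $N$ rows. Recall its usual picture \cite[Chapter~I, (1.7)]{Macdonald}. Starting at the lower left corner of row $N$, follow the boundary of $\lambda$ rightwards and upwards, continue to the right along the top edge of row $1$, and number the unit steps $0,1,2,\ldots$. The vertical step in row $i$ has the number $l_i$, and the horizontal step in column $r$ has the number $k_r=N-\lambda'_r+r-1$. Thus the $k_r$ are the nonnegative integers outside $L$, and $k_r<l_i$ iff $(i,r)\in\lambda$.

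Label the cells with $j=N$. The hook of $(i,r)$ carries the labels $k_r+1,\ldots,l_i$, and row $i$ carries the labels $N-i+1,\ldots,l_i$. Hence
\[
s_{l_i}-s_{k_r}=h_N(i,r),\qquad
p_{l_i}=p_{N-i}\prod_{r=1}^{\lambda_i}q_{N+r-i},
\]
and equation~\eqref{eq:CB} becomes
\begin{equation}\label{eq:DZ}
D_N=p_0p_1\dotsm p_{N-1}\,\widetilde Z_N,
\end{equation}
where $\widetilde Z_N$ is the part of the sum $Z_N$ taken over the partitions with at most $N$ rows.

\textbf{(3)} Multiplying a series $F$ by a monomial multiplies $F\delta^2F-(\delta F)^2$ by the square of that monomial. Since $p_N/p_{N-1}=q_N$, equations~\eqref{eq:darboux} and \eqref{eq:DZ} yield
\[
\widetilde Z_N\,\delta^2\widetilde Z_N-(\delta\widetilde Z_N)^2=q_N\widetilde Z_{N-1}\widetilde Z_{N+1}.
\]
The partitions omitted from $\widetilde Z_N$ have more than $N$ cells, so $\widetilde Z_N\equiv Z_N \pmod{x^{N+1}}$. Therefore, equation~\eqref{eq:toda} with $j=N$ holds modulo $x^N$. But this equation depends only on the residue of $j$ modulo the period, and $N$ can be taken arbitrarily large in any residue class.
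\end{proof}

\subsection{Convergence}\label{subsec:convergence}

\begin{lemma}\label{lem:entire}
The series $Z_j(x)$ are entire functions, and $|Z_j(x)|\leqslant\exp\big(\max_k|q_k(x)|\big)$.
\end{lemma}

\begin{proof}
First take the constant sequence $q_j=x$. Then $h_j(i,r)$ is the number $h(i,r)$ of cells in the hook, and $Z_j=Z$ does not depend on $j$. Equation~\eqref{eq:toda} reads $\delta(\delta Z/Z)=x$. Since $Z(0)=1$, it follows that $\delta Z/Z=x$ and $Z=\me^x$. This is the classical identity
\[
\sum_{|\lambda|=d}\ \prod_{(i,r)\in\lambda}\frac{1}{(h(i,r))^2}=\frac{1}{d!}.
\]
For a general sequence, $h_j(i,r)\geqslant h(i,r)$, because every $\gamma_\ell\geqslant1$. Thus, for $|x|\leqslant R$, the absolute values of the terms of \eqref{eq:Z} with $|\lambda|=d$ add up to at most $Q^d/d!$, where $Q=\max_k|c_k|R^{\gamma_k}$.
\end{proof}

\section{Algebroid Solutions}\label{sec:algebroid}

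The following is Theorem~3.1 of \cite{KV}, supplemented by the formula~\eqref{eq:w-formula}.

\begin{theorem}\label{th:main}
For every algebroid solution $y(t)$ of equation~\eqref{eq:y}, there are $n,m\in\mathbb{Z}_{\geqslant0}$ such that, with $\alpha=(m+2n+3)/4$,
\begin{equation}\label{eq:y-w}
y(t)=x^{n+1-\alpha}w(x),\qquad t=x^\alpha,
\end{equation}
where $w(x)$ is holomorphic at $x=0$, $w(0)\neq0$, and
\begin{equation}\label{eq:w}
\left(\frac{xw'(x)}{w(x)}\right)'=\alpha^2\left(x^nw(x)-\frac{x^m}{(w(x))^2}\right).
\end{equation}

Conversely, let $n,m\in\mathbb{Z}_{\geqslant0}$, $\alpha=(m+2n+3)/4$, and $a_0\in\mathbb{C}\setminus\{0\}$. Equation~\eqref{eq:w} has exactly one solution holomorphic at $x=0$ with $w(0)=-a_0$, and the corresponding function \eqref{eq:y-w} is an algebroid solution of equation~\eqref{eq:y}. The function $w$ is meromorphic in $\mathbb{C}$, namely,
\begin{equation}\label{eq:w-formula}
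w(x)=-a_0\frac{Z_0(x)}{Z_1(x)},
\end{equation}
where $Z_j$ are the entire functions \eqref{eq:Z} for the sequence
\begin{equation}\label{eq:q}
q_j=\begin{cases}
-\alpha^2a_0^{-2}x^{m+1}, & j\equiv0 \pmod 3,\\
\alpha^2a_0\,x^{n+1}, & j\not\equiv0 \pmod 3.
\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
For any $\alpha>0$, put $t=x^\alpha$, $A=ty$, and $B=t^2/y^2$. Since $\delta=\alpha t\,\md/\md t$, equation~\eqref{eq:y} takes the form
\begin{equation}\label{eq:AB}
\delta\left(\frac{\delta A}{A}\right)=\alpha^2(A-B),\qquad A^2B=x^{4\alpha}.
\end{equation}
If $4\alpha=m+2n+3$ and $A=x^{n+1}w$, then $B=x^{m+1}/w^2$, and \eqref{eq:AB} is equation~\eqref{eq:w} multiplied by $x$. So equations~\eqref{eq:y} and \eqref{eq:w} are equivalent under the substitution \eqref{eq:y-w}.

\textbf{(1)} \emph{The direct statement.} Let $y$ be algebroid. By Puiseux's theorem, there is $\alpha\in\mathbb{N}$ such that $y(x^\alpha)$ is meromorphic at $x=0$. Then $\delta A/A$ is holomorphic at $x=0$, so $A-B$ vanishes there by \eqref{eq:AB}. If $A$ did not vanish at $x=0$, then $B=x^{4\alpha}/A^2$ would, and hence so would $A=B+(A-B)$, a contradiction. Thus both $A$ and $B$ vanish at $x=0$. Denote the orders of their zeros by $n+1$ and $m+1$. The relation $A^2B=x^{4\alpha}$ gives $4\alpha=m+2n+3$, and $w=A/x^{n+1}$ is the required function.

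\textbf{(2)} \emph{Uniqueness.} Let $w_1\not\equiv w_2$ be holomorphic solutions of \eqref{eq:w} with $w_1(0)=w_2(0)\neq0$, and let $k\geqslant1$ be the order of the zero of $w_1-w_2$ at the origin. Subtracting the two equations, one gets
\[
\delta^2\ln\frac{w_1}{w_2}=\alpha^2\left(x^{n+1}(w_1-w_2)-x^{m+1}\big(w_1^{-2}-w_2^{-2}\big)\right).
\]
The left-hand side has a zero of order exactly $k$, whereas the right-hand side is $\mathcal{O}(x^{k+1})$. This is impossible.

\textbf{(3)} \emph{Existence.} The sequence \eqref{eq:q} satisfies $q_{-j}=q_j$. Transposition of diagrams maps hooks to hooks and reverses the sign of $r-i$, so $Z_{-j}=Z_j$. Together with the period three, this gives $Z_2=Z_{-1}=Z_1$. Proposition~\ref{prop:toda} for $j=0$ and $j=1$ now reads
\[
\delta^2\ln Z_0=q_0\frac{Z_1^2}{Z_0^2},\qquad
\delta^2\ln Z_1=q_1\frac{Z_0}{Z_1}.
\]
By Lemma~\ref{lem:entire}, the function $w=-a_0Z_0/Z_1$ is meromorphic in $\mathbb{C}$, and $w(0)=-a_0$. The difference of the last two equations is
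\[
\delta^2\ln w=\frac{a_0^2q_0}{w^2}+\frac{q_1w}{a_0}
=\alpha^2\left(x^{n+1}w-\frac{x^{m+1}}{w^2}\right),
\]
which is equation~\eqref{eq:w}.

\textbf{(4)} \emph{The algebraic equation.} Put $p=4\alpha\in\mathbb{N}$, $x=\zeta^4$, and $t=\zeta^p$. The function \eqref{eq:y-w} becomes $Y(\zeta)=\zeta^{2n-m+1}w(\zeta^4)$, which is meromorphic in $\mathbb{C}$. It is a root of the polynomial
\[
\prod_{k=0}^{p-1}\left(X-Y\big(\me^{2\pi\mi k/p}\zeta\big)\right).
\]
The coefficients of this polynomial in $X$ are meromorphic in $\zeta$ and invariant under $\zeta\mapsto\me^{2\pi\mi/p}\zeta$. Hence they are meromorphic functions of $t\in\mathbb{C}$, and $y$ is algebroid.
\end{proof}

\begin{remark}
For $n=m=0$, the function $w$ is the function $H(r)$ of \cite{KV}, with $r=\alpha^2x$. In this case $q_0=-r/a_0^2$, $q_1=a_0r$, and the hook lengths are the ordinary ones. The partitions with at most three cells give
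\[
Z_0=1+q_0+\frac{q_0q_1}{2}+\frac{q_0q_1^2}{6}+\dotsb,\qquad
Z_1=1+q_1+\frac{q_1(q_0+q_1)}{4}+\frac{q_0q_1^2}{6}+\dotsb,
\]
and formula~\eqref{eq:w-formula} yields
\[
H(r)=-a_0+\frac{a_0^3+1}{a_0}\,r-\frac34(a_0^3+1)\,r^2+\frac{(a_0^3+1)(2a_0^3+1)}{4a_0^2}\,r^3+\dotsb.
\]
These coefficients agree with those computed by recurrence in Section~2 of \cite{KV}.
\hfill$\blacksquare$
\end{remark}

\begin{remark}
A reader who is willing to quote the Painlev\'e property, as is done in \cite{KV}, can replace Section~\ref{sec:Z} and step~(3) by a standard Picard iteration, at the cost of losing formula~\eqref{eq:w-formula}. With $w=-a_0\me^U$, equation~\eqref{eq:w} becomes $(xU')'=F(x,U)$, $U(0)=0$, where $F$ is entire. For holomorphic $U$, this is equivalent to
\[
U(x)=x\int_0^1F(sx,U(sx))\ln\frac1s\,\md s.
\]
Let $C\geqslant1$ bound $|F|$ and $|\partial F/\partial U|$ for $|x|,|U|\leqslant1$. On a disc $|x|<R$ with $RC<1$, the right-hand side is a contraction of the set of holomorphic functions with $|U|\leqslant1$. This gives $w$ near the origin. The Painlev\'e property continues it meromorphically along every path in $\mathbb{C}\setminus\{0\}$, and the continuation is single-valued because $w$ is holomorphic at $x=0$.
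\hfill$\blacksquare$
\end{remark}

\end{document}
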